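\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\En}{\mathcal E}
\newcommand{\dd}{\,d}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\title{A direct proof of large deviations\\ for SLE with two force points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
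We give a short proof of the theorem of Fan and Tu that, for all
$W_1,W_2>0$, chordal $\mathrm{SLE}_\kappa(W_1-2;W_2-2)$ satisfies a
good large deviation principle in the Hausdorff topology as
$\kappa\downarrow0$, with rate the sum of two wedge energies. The proof
uses neither quantum surfaces nor conformal welding. The large
deviations come from Schilder's theorem through a stationary
one-dimensional diffusion. The rate is identified by writing the
driving noise as a Dirichlet inner product.
\end{abstract}

\section{Introduction}

Chordal Schramm--Loewner evolution \cite{Schramm} is the random curve
in the upper half-plane $\Hh$ obtained from Loewner's equation
\begin{equation}\label{eq:loewner}
 \partial_tg_t(z)=\frac{2}{g_t(z)-U_t},\qquad g_0(z)=z,
\end{equation}
when the driving function $U$ is a multiple of a standard Brownian
motion $B$. We consider the variant in which $U$ also interacts with
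the images of the two sides of the starting point.

\begin{definition}[SLE with two force points]
Let $0<\kappa<4$ and $\rho_1,\rho_2>-2$. The curve
$\mathrm{SLE}_\kappa(\rho_1;\rho_2)$ with force points $0^-,0^+$ is the
trace of \eqref{eq:loewner} when
\begin{equation}\label{eq:SLE}
 dU_t=\sqrt\kappa\,dB_t+\frac{\rho_1\,dt}{U_t-V_t^-}
       +\frac{\rho_2\,dt}{U_t-V_t^+},\qquad
 dV_t^\pm=\frac{2\,dt}{V_t^\pm-U_t},
\end{equation}
where $V^-\le U\le V^+$ all start at zero \cite[Section 2.2]{IG1}.
\end{definition}

\begin{definition}[Large deviation principle]
Random elements $Z_\kappa$ of a metric space satisfy a \emph{good large
deviation principle} (LDP) at speed $\kappa^{-1}$ with rate $I\ge0$ if
the sets $\{I\le a\}$, $a<\infty$, are compact and
\[
 \liminf_{\kappa\downarrow0}\kappa\log\Pp(Z_\kappa\in G)\ge-\inf_GI,
 \qquad
 \limsup_{\kappa\downarrow0}\kappa\log\Pp(Z_\kappa\in F)\le-\inf_FI
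\]
for all open $G$ and closed $F$.
\end{definition}

Without force points, the LDP is due to Wang \cite{WangLDP} and, in the
Hausdorff topology, to Peltola--Wang \cite{PW}. Guskov \cite{Guskov} and
Abuzaid--Peltola \cite{AP} treated uniform topologies, and Wang
\cite{Wang} expressed the rate through conformal maps. Krusell
\cite{Krusell} proved an LDP with one force point away from the starting
point, together with a conformal formula for the rate of chords that end
optimally. Chen--Huang--Wu \cite[Proposition 3.2]{CHW} allow several
force points with nonnegative parameters. Fan--Tu \cite{FT} obtained the
LDP for \eqref{eq:SLE} in the whole range $\rho_1,\rho_2>-2$, with the
rate in conformal form. Their proof, the only one we know of, passes
through the welding of quantum wedges, LDPs for wedges and their boundary
chaos measures, and a stability theorem for conformal welding. We prove
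the same theorem directly from \eqref{eq:SLE}.

Throughout, $W_1,W_2>0$ are fixed, and
\[
 \rho_j=W_j-2,\qquad W=W_1+W_2,\qquad c=\frac{W-2}2,\qquad
 \kappa_0=\min\{1,W_1,W_2\}.
\]

\subsection{Curves and topology}

Let $\X$ be the set of simple arcs from $0$ to $\infty$ that lie in $\Hh$
apart from their endpoints. We view them as compact subsets of
$\overline\Hh\cup\{\infty\}$ and use the Hausdorff distance for the
spherical metric. For $0<\kappa\le\kappa_0$, the
$\mathrm{SLE}_\kappa(\rho_1;\rho_2)$ curve $\eta_\kappa$ belongs to $\X$
almost surely, its force points are $V_t^\pm=g_t(0^\pm)$, and its law is
scale invariant \cite{IG1}. Apart from \eqref{eq:SLE}, these are the only
facts about SLE that we use.

The map $q(z)=-e^{-z}$ takes the strip $\mathcal S=\R\times(0,\pi)$ onto
$\Hh$ and extends to a homeomorphism from the closed strip, with its two
ends added, onto $\overline\Hh\cup\{\infty\}$. It therefore identifies
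$\X$, as a topological space, with the space of strip interfaces in
\cite{FT}.

For $\eta\in\X$, let $O_1$ and $O_2$ be the components of
$\Hh\setminus\eta$ adjacent to the negative and positive half-lines. Let
$h_j:O_j\to\Hh$ be the conformal maps that fix $0$ and $\infty$ and satisfy
$h_1(-1)=-1$, $h_2(1)=1$. The \emph{geometrically normalized maps} onto the
two sides of the strip interface are
\[
 G_j=q^{-1}\circ h_j^{-1}\circ q .
\]
They preserve both ends of the strip, and $G_1(0)=0$, $G_2(i\pi)=i\pi$.

\subsection{The curve rate}

For $w>0$ and $\beta\in\{0,\pi\}$, the wedge energy of a locally $H^1$
function $\phi$ on $\mathcal S$ is
\begin{equation}\label{eq:wedge}
 I_w^{(\beta)}(\phi)=\frac1{4\pi}\int_{\mathcal S}
   |\nabla(\phi+w\Rea z)|^2\dd^2z
 \qquad\text{if}\quad\int_0^\infty e^{\phi(x+i\beta)/2}\dd x=1,
\end{equation}
and is $+\infty$ otherwise. Put $\phi_W^*(z)=-W\Rea z+2\log(W/2)$. The cut
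fields of $\eta\in\X$ and their total energy are
\[
 \phi_j^\eta=\phi_W^*\circ G_j+2\log|G_j'|,\qquad
 J(\eta)=I_{W_1}^{(0)}(\phi_1^\eta)+I_{W_2}^{(\pi)}(\phi_2^\eta).
\]

\begin{theorem}[{\cite[Theorem 1.3]{FT}}]\label{thm:main}
As $\kappa\downarrow0$, the curves $\eta_\kappa$ satisfy a good LDP in $\X$
at speed $\kappa^{-1}$ with rate $J$. Their pairs of maps $(G_1,G_2)$
satisfy a good LDP for local uniform convergence. Its rate is $J(\eta)$ at
the pair belonging to $\eta\in\X$, and $+\infty$ at any other pair.
\end{theorem}

We also recover the description of $J$ by the driving function.
Parametrize $\eta\in\X$ by capacity time $t\in[0,T_\eta)$, where
$T_\eta\le\infty$. Let $U$ be its driving function, and set
\[
 V_t^\pm=g_t(0^\pm),\qquad
 X_t=U_t+\frac{\rho_1}2V_t^-+\frac{\rho_2}2V_t^+ .
\]
For SLE, \eqref{eq:SLE} says that $dX=\sqrt\kappa\,dB$. The \emph{driving
energy} is
\[
 \En(\eta)=\frac12\int_0^{T_\eta}\dot X_t^2\dd t
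 =\frac12\int_0^{T_\eta}\Bigl|\dot U_t-\frac{\rho_1}{U_t-V_t^-}
       -\frac{\rho_2}{U_t-V_t^+}\Bigr|^2\dd t
\]
if $U$ is locally absolutely continuous on $(0,T_\eta)$, and $+\infty$
otherwise. We will see that $T_\eta=\infty$ whenever $\En(\eta)<\infty$.

\begin{theorem}[{\cite[Theorem 7.1]{FT}}]\label{thm:energy}
For every $\eta\in\X$ we have $J(\eta)=\En(\eta)$ in $[0,\infty]$.
\end{theorem}

\subsection{Proof strategy}

The argument has three steps.

\begin{enumerate}
\item \textbf{A stationary diffusion.}
In the time $s=\log(V^+-V^-)$, the relative position of $U$ between the
force points is a stationary diffusion indexed by $\R$, and the singular
start disappears. In a suitable coordinate the noise is additive and the
drift is strictly decreasing. The path therefore depends continuously on
the noise (Section~\ref{sec:diffusion}).

\item \textbf{Control of the whole curve.}
Once the image of a point is closer to a force point than $U$ will ever be
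again, that point is never hit. With a tail bound for the diffusion, this
replaces return estimates for SLE. Schilder's theorem then gives the LDP
with rate $\En$ (Sections~\ref{sec:curves} and~\ref{sec:LDP}).

\item \textbf{Identification of the rate.}
We write $J=\frac12\|A'\|^2$ for a holomorphic function $A$ on
$\Hh\setminus\eta$ and an $L^2$ norm. An area computation shows that
$Y_t=(1-g_t')/2$ has orthogonal increments. Theorem~\ref{thm:energy}
follows from the two formulas
\[
 A'=\int_0^\infty\dot X_t\dd Y_t\quad\text{if }\En<\infty,\qquad
 X_t=\langle A',Y_t\rangle\quad\text{if }J<\infty,
\]
which are proved in Section~\ref{sec:energy}.
\end{enumerate}

The time change in the first step is that of Schramm--Sheffield
\cite[Section 4]{SS}. It also appears in \cite[Section 7.2]{FT}, where it
is used to rewrite the deterministic energy. The third step is closest to
\cite[Section 7.1]{FT}. From there we take the functions $A$ and $H_t$
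below, the formula for $\partial_tH_t$, and the idea of comparing the
energies by an isometry. Such isometries go back to
\cite{HN,VW2}. The function $\Ima H_t$ is the $\kappa=0$ form of the
martingale in the coupling of SLE with the free field \cite{IK,IG1}, and
$\Ima A$ is a version of the winding function of Viklund--Wang \cite{VW}.
The formula $X_t=\langle A',Y_t\rangle$ replaces the harmonic projections
of \cite{FT}, along with the unitarity and boundary uniqueness lemmas that
they require.

No result of \cite{FT}, no earlier LDP for SLE, and no earlier energy
identity is assumed. We use Schilder's theorem \cite{DZ}, textbook facts on
Sobolev functions, conformal maps and Loewner's equation \cite{Lawler,Pom},
and the slit criterion of Marshall--Rohde and Lind, stated in
Section~\ref{sec:curves}.

\section{Loewner coordinates and the stationary diffusion}
\label{sec:diffusion}

\subsection{Logarithmic time}

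Fix $\eta\in\X$ and write
\[
 f_t=g_t^{-1},\qquad L_t=U_t-V_t^-,\qquad R_t=V_t^+-U_t,\qquad S_t=L_t+R_t.
\]
The functions $U,V^\pm$ are continuous and vanish at $t=0$. For $t>0$ we
have $L_t,R_t>0$ and $\dot V_t^\pm=2/(V_t^\pm-U_t)$, so $\dot S=2S/(LR)$.
By reflection, $S_t/4$ is the logarithmic capacity of the union of
$\eta[0,t]$ and its mirror image. Hence $S_t\to\infty$ as
$t\uparrow T_\eta$, and $s=\log S_t$ is a time parameter ranging over all
of $\R$. Define $r:\R\to(0,1)$ and the \emph{angle process}
$\theta:\R\to(0,\pi)$ of $\eta$ by
\[
 r(s)=\frac{L_t}{S_t}=\sin^2\frac{\theta(s)}2 .
\]
Since $dt=\frac12LR\dd s$ and $dV^+=L\dd s$,
\begin{equation}\label{eq:coords}
 \begin{gathered}
 t=\frac12\int_{-\infty}^sr(1-r)e^{2u}\dd u,\qquad
 V^+=\int_{-\infty}^sre^u\dd u,\\
 V^-=V^+-e^s,\qquad U=V^-+re^s .
 \end{gathered}
\end{equation}
In particular $\theta$ determines $\eta$. Differentiating gives
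\begin{equation}\label{eq:dr}
 dr=e^{-s}\,dX+\tfrac12\bigl(W_1(1-r)-W_2r\bigr)\dd s .
\end{equation}
For $0\le\kappa\le\kappa_0$ put
\[
 b_\kappa(\theta)=\frac12\Bigl(W_1-\frac\kappa4\Bigr)\cot\frac\theta2
   -\frac12\Bigl(W_2-\frac\kappa4\Bigr)\tan\frac\theta2 .
\]
The driving function is locally absolutely continuous on $(0,T_\eta)$
exactly when $\theta$ is so on $\R$. In that case \eqref{eq:dr} reads
$dX/ds=e^s\sqrt{r(1-r)}\,(\theta'-b_0(\theta))$, and therefore
\begin{equation}\label{eq:angleenergy}
 \frac12\int\dot X_t^2\dd t=\int_\R|\theta'-b_0(\theta)|^2\dd s .
\end{equation}

\subsection{The angle process of SLE}

Let $\Omega$ be the space of continuous paths $\omega:\R\to\R$ with
$\omega(0)=0$, under local uniform convergence. For $\omega\in\Omega$
consider the equation
\begin{equation}\label{eq:angle}
 d\theta=d\omega+b_\kappa(\theta)\dd s,\qquad\theta:\R\to(0,\pi),
\end{equation}
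understood in integrated form on bounded intervals.

For the curve $\eta_\kappa$, the times $t(s)$ are bounded stopping times.
Define $\omega_\kappa\in\Omega$ by $d\omega_\kappa=(LR)^{-1/2}dX$. After any
fixed time $s_0$, its increments form a continuous local martingale with
bracket $\kappa\dd t/(LR)=\frac\kappa2\dd s$. Thus $\omega_\kappa$ is
$\sqrt{\kappa/2}$ times a two-sided Brownian motion. Equation \eqref{eq:dr}
becomes the Jacobi diffusion
\begin{equation}\label{eq:jacobi}
 dr=\sqrt{r(1-r)}\,d\omega_\kappa+\tfrac12\bigl(W_1(1-r)-W_2r\bigr)\dd s .
\end{equation}
By It\^o's formula, the angle process of $\eta_\kappa$ solves
\eqref{eq:angle} with $\omega=\omega_\kappa$.

For a positive integer $N$, let $\X_N$ be the set of curves in $\X$ with
\begin{equation}\label{eq:XN}
 \min\{L_t,R_t\}\ge\sqrt{S_t}\quad\text{whenever }S_t\ge e^N .
\end{equation}
Equivalently, $\min\{r(s),1-r(s)\}\ge e^{-s/2}$ for all $s\ge N$. By
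\eqref{eq:coords}, such curves have $T_\eta=\infty$.

\begin{lemma}[Tail bound]\label{lem:tail}
We have
$\displaystyle\lim_{N\to\infty}\limsup_{\kappa\downarrow0}
\kappa\log\Pp(\eta_\kappa\notin\X_N)=-\infty$.
\end{lemma}
\begin{proof}
The generator $\mathcal L$ of \eqref{eq:jacobi} acts on powers by
\[
 \mathcal Lr^p=\frac p2\Bigl[\Bigl(W_1+\frac\kappa2(p-1)\Bigr)
     (1-r)r^{p-1}-W_2r^p\Bigr].
\]
Dilating a curve translates $r$ in time, so $r$ is stationary. Hence
$\E[\mathcal Lr^p]=0$ for integers $p\ge1$. With $\alpha_j=2W_j/\kappa$ this
says
\[
 \E r^p=\frac{\alpha_1+p-1}{\alpha_1+\alpha_2+p-1}\,\E r^{p-1},
\]
so $r(s)$ has the $\mathrm{Beta}(\alpha_1,\alpha_2)$ law.

Now take $p=-W_1/\kappa$. Stirling's formula for the beta function gives
\[
 \E r^p=\frac{\mathrm B(\alpha_1/2,\alpha_2)}{\mathrm B(\alpha_1,\alpha_2)}
 \le e^{C/\kappa},
\]
with $C$ depending only on $W_1,W_2$. Since $\kappa\le W_1$, we have
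$\mathcal Lr^p\le\frac12|p|W_2r^p$. Thus $e^{-|p|W_2(s-k)/2}r(s)^p$,
$s\ge k$, is a positive supermartingale, and the maximal inequality gives
\[
 \Pp\Bigl(\min_{[k,k+1]}r\le e^{-k/2}\Bigr)
 \le\exp\Bigl(\frac{2C+W_1W_2-kW_1}{2\kappa}\Bigr).
\]
The same argument applies to $1-r$ with the weights exchanged. Sum over the
integers $k\ge N$.
\end{proof}

\subsection{Dependence on the noise}

For $\omega\in\Omega$, let $I(\omega)=\int_\R|\omega'|^2\dd s$ if $\omega$ is
locally absolutely continuous, and $I(\omega)=\infty$ otherwise.

\begin{lemma}[Existence and stability]\label{lem:ode}
Suppose $I(\omega)\le a<\infty$.
\begin{enumerate}
\item For $\kappa=0$, equation \eqref{eq:angle} has a unique solution
$\theta$. Its values lie in a compact subset of $(0,\pi)$ that depends only
on $a$ and the weights.
\item If $\theta_n$ solves \eqref{eq:angle} with data $(\kappa_n,\omega_n)$,
where $\kappa_n\to0$ in $[0,\kappa_0]$ and $\omega_n\to\omega$ in $\Omega$,
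then $\theta_n\to\theta$ locally uniformly.
\end{enumerate}
\end{lemma}
\begin{proof}
We first prove the second assertion for an arbitrary solution $\theta$,
which also proves uniqueness. We have $b_\kappa'\le-\lambda$ with
$\lambda=W/8$. Fix $m>0$ and put
\[
 D=\theta_n-\theta-(\omega_n-\omega),\qquad
 \varepsilon_n=\sup_{[-m,m]}|\omega_n-\omega|
   +\lambda^{-1}\sup_{[-m,m]}|b_{\kappa_n}(\theta)-b_0(\theta)| .
\]
Then $\varepsilon_n\to0$, and $D$ is $C^1$ with
$D'=b_{\kappa_n}(\theta_n)-b_0(\theta)$. On $[-m,m]$ this gives
$|D|'\le-\lambda(|D|-\varepsilon_n)$ wherever $|D|>\varepsilon_n$. Since
$|D(-m)|\le\pi+\varepsilon_n$,
\begin{equation}\label{eq:contract}
 |\theta_n(s)-\theta(s)|\le2\varepsilon_n+\pi e^{-\lambda(s+m)},
 \qquad|s|\le m .
\end{equation}
Let $n\to\infty$ and then $m\to\infty$.

For existence, note that $b_0$ is the derivative of
$\Lambda(\theta)=W_1\log\sin\frac\theta2+W_2\log\cos\frac\theta2$, which
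tends to $-\infty$ at $0$ and $\pi$. Along the solution started from $\pi/2$
at time $-m$,
\[
 \frac d{ds}\Lambda(\theta)=b_0(\theta)^2+b_0(\theta)\omega'
 \ge-\frac{|\omega'|^2}4 .
\]
This solution therefore exists for all later times and stays in the compact
set $\{\Lambda\ge\Lambda(\pi/2)-a/4\}$. By the estimate \eqref{eq:contract}
with $\varepsilon_n=0$, these solutions converge locally uniformly as
$m\to\infty$. The limit solves \eqref{eq:angle} on $\R$.
\end{proof}

\section{Finite-energy curves and Hausdorff limits}\label{sec:curves}

This section is deterministic. We show that the solutions in
Lemma~\ref{lem:ode} come from curves, and that on each $\X_N$ the curve
depends continuously on its angle process.

\subsection{Construction of the curve}

We use the following criterion of Marshall--Rohde \cite{MR} and Lind
\cite{Lind}. If a driving function on a compact interval has
H\"older-$\frac12$ seminorm less than $4$, then its hulls are the initial
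segments of a quasislit, that is, of the image of a vertical slit under a
quasiconformal self-map of $\Hh$. In particular they are traced by a simple
curve of zero area that meets $\R$ only at its starting point.

\begin{proposition}[Curves of finite driving energy]\label{prop:curve}
If $I(\omega)<\infty$, the solution $\theta$ in Lemma~\ref{lem:ode} is the
angle process of a unique curve $\Psi(\omega)\in\X$. This curve has zero
area, and $\En(\Psi(\omega))=I(\omega)$. For each $a<\infty$ there is $N$
such that
\begin{equation}\label{eq:sublevel}
 \{\En\le a\}=\Psi(\{I\le a\})\subset\X_N .
\end{equation}
\end{proposition}
\begin{proof}
Define $t,U,V^\pm$ from $\theta$ by \eqref{eq:coords}. Then
$\dot V^\pm=2/(V^\pm-U)$ for $t>0$, and $\frac12\int\dot X^2=I(\omega)$ by
\eqref{eq:angleenergy}. Since $r$ stays away from $0$ and $1$, the time $t$
ranges over $(0,\infty)$ and $L_t,R_t$ are comparable to $\sqrt t$. Hence
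$\dot U_t=\dot X_t+O(t^{-1/2})$ and
\[
 M:=\sup_{t>0}\int_{t/2}^t\dot U_u^2\dd u<\infty .
\]

\emph{The hulls form a simple curve.}
By Cauchy--Schwarz, any $[\varepsilon,T]\subset(0,\infty)$ splits into
finitely many intervals on which the criterion applies. Composing the
corresponding maps shows that the hulls of $U$ satisfy
$K_t\setminus K_\varepsilon=\eta(\varepsilon,t]$ for $0<\varepsilon<t$, where
$\eta:(0,\infty)\to\Hh$ is a simple curve of zero area. As $U$ is continuous
at zero, $K_\varepsilon$ shrinks to the origin. Thus $\eta(0^+)=0$ and
$K_t=\eta(0,t]$. The distance between two solutions of $\dot V=2/(V-U)$ on
the same side of $U$ is nonincreasing. Since $V_t^\pm$ and $g_t(0^\pm)$ tend
to zero as $t\downarrow0$, they coincide.

\emph{The curve tends to infinity.}
We use a standard angle estimate; compare \cite{WangLDP,FS}. Fix $t,y>0$.
For $u\le t$ let $Z_u=g_u(f_t(U_t+iy))-U_u$ and $\alpha_u=\Rea(1/Z_u)$.
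From $\dot Z=2/Z-\dot U$ we get
\[
 \frac d{du}\log\frac{\Ima Z}{|Z|}=\alpha\dot U-4\alpha^2\le\frac{\dot U^2}{16},
 \qquad
 \frac d{du}(\Ima Z)^2=-4\Bigl(\frac{\Ima Z}{|Z|}\Bigr)^2 .
\]
Since $Z_t=iy$, the first relation gives $\Ima Z/|Z|\ge e^{-M/16}$ on
$[t/2,t]$. The second then gives $(\Ima Z_0)^2\ge2te^{-M/8}$. As
$y\downarrow0$ we have $Z_0\to\eta(t)$, so $\Ima\eta(t)\to\infty$ as
$t\to\infty$.

Thus $\eta\in\X$ has angle process $\theta$ and energy $I(\omega)$.
Conversely, the angle process of a curve with $\En\le a$ solves
\eqref{eq:angle} for $\kappa=0$ and $\omega'=\theta'-b_0(\theta)$, and
$I(\omega)\le a$ by \eqref{eq:angleenergy}. This proves the equality in
\eqref{eq:sublevel}. The inclusion follows from the uniform bound in
Lemma~\ref{lem:ode}.
\end{proof}

\subsection{Convergence of maps and curves}

For $\eta\in\X$ put $\Delta_t(z)=g_t(z)-V_t^+$. Then
$g_t(z)-U_t=R_t+\Delta_t(z)$, and
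\begin{equation}\label{eq:Delta}
 \partial_t\log|\Delta_t(z)|=-\frac2{R_t}\Rea\frac1{R_t+\Delta_t(z)} .
\end{equation}
In particular $0<\Delta_t(1)\le1$. Here and below, statements about $O_2$
and $V^+$ have mirror images for $O_1$ and $V^-$, with the same proofs.

\begin{lemma}[Convergence of the normalized maps]\label{lem:kernel}
As $t\uparrow T_\eta$, the maps $k_t=\Delta_t/\Delta_t(1)$ converge to $h_2$
locally uniformly on $O_2\cup(0,\infty)$. Moreover, $\eta\mapsto h_2^{-1}$ is
continuous on $\X$ for local uniform convergence in $\Hh$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the Jordan curve formed by $\eta$ and its mirror image in
$\R$, and let $O$ be the component of its complement that contains $1$. By
reflection, $h_2$ maps $O$ conformally onto $\Sigma=\C\setminus(-\infty,0]$,
fixing $1$ with positive derivative. By Carath\'eodory's kernel theorem
\cite[Theorem 1.8]{Pom}, conformal maps $D_n\to\Sigma$ with this
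normalization converge locally uniformly to $h_2$, and their inverses to
$h_2^{-1}$, under two conditions: every compact subset of $O$ eventually lies
in $D_n$, and every point of $\partial O$ is a limit of points of
$\partial D_n$.

The reflected map $k_t$ has this normalization. Its domain is $\Sigma$ minus
$\eta[0,t]$ and its mirror image, so both conditions hold. If
$\eta_n\to\eta$, then $\Gamma_n\to\Gamma$ in Hausdorff distance, which is the
second condition for the corresponding domains. The first holds because a
connected compact subset of $O$ containing $1$ eventually avoids $\Gamma_n$.
\end{proof}

\begin{proposition}[Hausdorff stability]\label{prop:hausdorff}
Let $\eta_n\in\X_N$ for a fixed $N$, and let $\eta\in\X$. If the angle
processes of $\eta_n$ converge locally uniformly to that of $\eta$, then
$\eta_n\to\eta$ in $\X$.
\end{proposition}
\begin{proof}
The limit $\eta$ also lies in $\X_N$. By dominated convergence, the four
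functions in \eqref{eq:coords} converge uniformly on each half-line
$(-\infty,s_0]$. As $t(s)$ is continuous and strictly increasing, it follows
that $U^n\to U$ and $V^{n,\pm}\to V^\pm$ locally uniformly in
$t\in[0,\infty)$.

Let $z\in O_2\cup(0,\infty)$. Since $|\Delta_t(z)|\le|k_t(z)|$,
Lemma~\ref{lem:kernel} shows that $\Delta_t(z)$ is bounded in $t$. Choose $T$
with $S_T>e^N$ and $|\Delta_T(z)|<\sqrt{S_T}$. Solutions of
\eqref{eq:loewner} depend continuously on the initial point and the driving
function. So $z$ has a neighborhood in $\overline\Hh$ such that, for all
large $n$, every point $z'$ in it survives until time $T$ under the flow of
$U^n$, with
\[
 |\Delta_T^n(z')|<\sqrt{S_T^n},\qquad S_T^n>e^N .
\]
By \eqref{eq:XN}, $R_t^n\ge\sqrt{S_T^n}$ for all $t\ge T$. By
\eqref{eq:Delta}, $|\Delta_t^n(z')|$ decreases as long as it is smaller than
$R_t^n$, and hence decreases for all $t\ge T$. Therefore
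\[
 |g_t^n(z')-U_t^n|\ge\sqrt{S_T^n}-|\Delta_T^n(z')|>0,\qquad t\ge T,
\]
and $z'\notin\eta_n$. The same argument applies on the other side of $\eta$.

Every subsequential Hausdorff limit of $\eta_n$ is thus contained in the arc
$\eta$. Such a limit is connected and contains both endpoints of $\eta$, so
it equals $\eta$. The space of nonempty compact subsets of
$\overline\Hh\cup\{\infty\}$ is compact, so the whole sequence converges.
\end{proof}

\section{Large deviations for the curve}\label{sec:LDP}

\begin{proposition}[LDP with the driving energy]\label{prop:LDP}
The curves $\eta_\kappa$ satisfy a good LDP in $\X$ at speed $\kappa^{-1}$
with rate $\En$.
\end{proposition}
\begin{proof}
By Schilder's theorem \cite[Theorems 5.2.3 and 4.6.1]{DZ}, the paths
$\omega_\kappa$ satisfy a good LDP in $\Omega$ with rate $I$. We follow the
usual proof of the contraction principle. Lemma~\ref{lem:ode},
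Proposition~\ref{prop:hausdorff} and \eqref{eq:sublevel} show that $\Psi$ is
continuous on $\{I\le a\}$. Hence $\{\En\le a\}$ is compact.

Fix $N$, a path $\omega$ with $I(\omega)<\infty$, and an open set
$G\ni\Psi(\omega)$. Then $\omega$ has an open neighborhood $\mathcal V$ such
that, for all small $\kappa$,
\begin{equation}\label{eq:inclusion}
 \{\omega_\kappa\in\mathcal V\}\cap\{\eta_\kappa\in\X_N\}
 \subset\{\eta_\kappa\in G\}\quad\text{almost surely}.
\end{equation}
Otherwise there would be curves in $\X_N\setminus G$ whose angle processes
solve \eqref{eq:angle} with $\kappa_n\to0$ and $\omega_n\to\omega$. By
Lemma~\ref{lem:ode} and Proposition~\ref{prop:hausdorff}, they would converge
to $\Psi(\omega)\in G$, which is impossible.

\emph{Lower bound.}
Let $G$ be open and let $\eta=\Psi(\omega)\in G$ have finite energy. By
Lemma~\ref{lem:tail}, choose $N$ with
$\limsup\kappa\log\Pp(\eta_\kappa\notin\X_N)<-I(\omega)$. By
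\eqref{eq:inclusion},
\[
 \Pp(\eta_\kappa\in G)\ge\Pp(\omega_\kappa\in\mathcal V)
   -\Pp(\eta_\kappa\notin\X_N),
\]
so $\liminf\kappa\log\Pp(\eta_\kappa\in G)\ge-I(\omega)=-\En(\eta)$.

\emph{Upper bound.}
Let $F$ be closed, let $a<\inf_F\En$, and fix $N$. Apply
\eqref{eq:inclusion} with $G=\X\setminus F$ at each point of the compact set
$\{I\le a\}$, and let $\mathcal V'$ be the union of a finite subcover. For
small $\kappa$,
\[
 \Pp(\eta_\kappa\in F)\le\Pp(\omega_\kappa\notin\mathcal V')
   +\Pp(\eta_\kappa\notin\X_N),
\]
and $\limsup\kappa\log\Pp(\omega_\kappa\notin\mathcal V')\le-a$. Let
$N\to\infty$ and then $a\uparrow\inf_F\En$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The curve LDP is Proposition~\ref{prop:LDP} combined with
Theorem~\ref{thm:energy}, which is proved in the next section. The map
$\eta\mapsto(G_1,G_2)$ is injective, and it is continuous by
Lemma~\ref{lem:kernel}. The contraction principle gives the LDP for the
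maps.
\end{proof}

\section{The conformal energy}\label{sec:energy}

Fix $\eta\in\X$. Define a holomorphic function on $\Hh\setminus\eta$ by
\[
 A=\log h_j'+\frac{\rho_j}2\log h_j-c\log z+\text{constant}
 \quad\text{on }O_j,\qquad\text{and put }v=\Ima A .
\]
By reflection, $h_j$ is analytic with positive derivative on the real
half-line bounding $O_j$. We can therefore choose the two constants so that
$v=0$ on $\R\setminus\{0\}$.

For $z=q(G_j(\zeta))$ we have $G_j'(\zeta)=h_j(z)/(zh_j'(z))$,
$\Rea G_j(\zeta)=-\log|z|$ and $\Rea\zeta=-\log|h_j(z)|$. Hence
$\phi_j^\eta(\zeta)+W_j\Rea\zeta=-2\Rea A(z)+\text{constant}$. The
normalization in \eqref{eq:wedge} holds by a change of variables, because
$G_1$ preserves $[0,\infty)$ and $G_2$ preserves $[0,\infty)+i\pi$. By
conformal invariance,
\begin{equation}\label{eq:JA}
 J(\eta)=\frac1\pi\int_{\Hh\setminus\eta}|A'|^2\dd^2z
 =\frac1\pi\int_{\Hh\setminus\eta}|\nabla v|^2\dd^2z .
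\end{equation}

The counterpart of $A$ at time $t$ is the function on
$\Hh\setminus\eta[0,t]$ given by
\begin{equation}\label{eq:H}
 H_t=\log g_t'+\log(g_t-U_t)+\frac{\rho_1}2\log(g_t-V_t^-)
   +\frac{\rho_2}2\log(g_t-V_t^+)-c\log z .
\end{equation}
Here $\log g_t'$ vanishes at infinity and the other logarithms are principal.
Since $1+\rho_1/2+\rho_2/2=c$ and $g_t(z)=z+2t/z+O(z^{-2})$, we have $H_0=0$
and
\begin{equation}\label{eq:Hinfty}
 H_t(z)=-X_t/z+O(z^{-2}),\qquad z\to\infty .
\end{equation}

\subsection{Orthogonal increments}

We regard $L^2(\Hh;\C)$ as a real Hilbert space, and set
\[
 \langle F_1,F_2\rangle=\frac2\pi\Rea\int_\Hh F_1\overline{F_2}\dd^2z,
 \qquad Y_t=\frac{1-g_t'}2 .
\]
If $\eta$ has zero area, \eqref{eq:JA} reads $J(\eta)=\frac12\|A'\|^2$.

\begin{lemma}[Area identity]\label{lem:area}
Suppose $\eta$ has zero area. There is a linear isometry $\mathcal C$ from the
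real space $L^2(0,T_\eta)$ into $L^2(\Hh;\C)$ with
$\mathcal C\mathbf1_{[0,t]}=Y_t$. If $e$ is supported in $[0,t]$, then for
almost every $z$,
\begin{equation}\label{eq:kernel}
 (\mathcal Ce)(z)=\int_0^t\frac{g_u'(z)}{(g_u(z)-U_u)^2}\,e(u)\dd u .
\end{equation}
\end{lemma}
\begin{proof}
Let $0\le u<t$. The map $\varphi=g_u\circ f_t$ sends $\Hh$ onto $\Hh$ minus a
null set. At infinity it has a Laurent expansion
$\varphi(\zeta)=\zeta+\sum_{n\ge1}a_n\zeta^{-n}$ with real coefficients and
$a_1=-2(t-u)$. Let $D=\Hh\cap\{|\zeta|<N\}$ with $N$ large. The computation
in Gronwall's area theorem gives
\[
 \int_D|\varphi'|^2=\operatorname{Area}\varphi(D)
 =\frac\pi2\Bigl(N^2-\sum_{n\ge1}na_n^2N^{-2n}\Bigr)=\frac{\pi N^2}2+o(1).
\]
On $|\zeta|=N$ we have $\Rea\varphi=(1+a_1N^{-2})\Rea\zeta+O(N^{-2})$.
Integrating along horizontal chords of $D$ gives
\[
 \int_D\Rea\varphi'=\frac{\pi N^2}2+\frac{\pi a_1}2+o(1).
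\]
Expanding the square and letting $N\to\infty$, we find
\[
 \int_\Hh|g_t'-g_u'|^2=\int_\Hh|1-\varphi'|^2=2\pi(t-u).
\]
Thus $\|Y_t-Y_u\|^2=t-u$. As $Y_0=0$, polarization gives
$\langle Y_t,Y_u\rangle=\min\{t,u\}$, so $\mathbf1_{[0,t]}\mapsto Y_t$
extends to an isometry. Formula \eqref{eq:kernel} holds for step functions
by Loewner's equation. It extends by density, since for $z\notin\eta$ the
kernel is bounded on $[0,t]$.
\end{proof}

\begin{proposition}[From driving energy to conformal energy]\label{prop:EtoJ}
If $\En(\eta)<\infty$, then $A'=\mathcal C\dot X$ and $J(\eta)=\En(\eta)$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:curve}, $\eta$ has zero area, $T_\eta=\infty$, and
$L_t,R_t\to\infty$. Write $Z=g_t(z)-U_t$. The first four logarithms in
\eqref{eq:H} have time derivatives
\[
 -\frac2{Z^2},\qquad\frac2{Z^2}-\frac{\dot U_t}Z,\qquad
 -\frac{\dot V_t^-}Z,\qquad-\frac{\dot V_t^+}Z .
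\]
Hence $\partial_tH_t=-\dot X_t/Z$. Integrate from $H_0=0$ and differentiate in
$z$. By \eqref{eq:kernel}, the result is
$H_t'=\mathcal C(\dot X\mathbf1_{[0,t]})$. So $H_t'\to\mathcal C\dot X$ in
$L^2$ as $t\to\infty$.

On $O_2$, in the notation of Lemma~\ref{lem:kernel},
\[
 H_t'=\frac{k_t''}{k_t'}+\frac{\rho_2}2\frac{k_t'}{k_t}-\frac cz
   +\frac{\Delta_t'}{\Delta_t+R_t}
   +\frac{\rho_1}2\frac{\Delta_t'}{\Delta_t+S_t} .
\]
The sum of the first three terms tends to $A'$. The last two tend to zero,
because $\Delta_t$ and $\Delta_t'$ are locally bounded uniformly in $t$. The
same holds on $O_1$. Thus $A'=\mathcal C\dot X$, and taking norms gives
$J(\eta)=\En(\eta)$.
\end{proof}

\subsection{Recovery of the driving function}

It remains to show that $J(\eta)<\infty$ implies $\En(\eta)<\infty$. We first
check that $v$ has no jump across the curve. Working with $e^{iv}$ avoids any
comparison of branches of the argument on the two sides. We return to $v$ by
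the standard lifting argument for circle-valued Sobolev maps
\cite{Carbou,BBM}.

\begin{lemma}[Gluing across the curve]\label{lem:glue}
If $J(\eta)<\infty$, then $\eta$ has zero area,
$v\in H^1_{\mathrm{loc}}(\Hh)$, and $v/|z|\in L^2(\Hh)$.
\end{lemma}
\begin{proof}
\emph{1. Boundary values.}
The map $\varphi=h_j^{-1}$ extends homeomorphically to the boundary and sends
one open real half-line onto $\eta\cap\Hh$. Let $\ell$ be a compact interval
in that half-line and let $Q=\ell\times(0,1)$. We have
\begin{equation}\label{eq:Aphi}
 A\circ\varphi=-\log\varphi'+\frac{\rho_j}2\log\zeta-c\log\varphi
   +\text{constant}.
\end{equation}
The set $\varphi(Q)$ is bounded and stays away from zero, so $\varphi'$ and
$\varphi'/\varphi$ lie in $L^2(Q)$. By \eqref{eq:JA} and \eqref{eq:Aphi},
$\varphi''/\varphi'\in L^2(Q)$. Cauchy--Schwarz then gives
$\varphi''\in L^1(Q)$.

Integrate along vertical segments. As $y\downarrow0$, the function
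$\varphi'(\cdot+iy)$ converges in $L^1(\ell)$, and $\log\varphi'(x+iy)$
converges for almost every $x$. Hence $\varphi$ is absolutely continuous on
$\ell$, and its derivative is this limit, which is nonzero almost everywhere.
So $\eta\cap\Hh$ is locally rectifiable and has zero area. Let $\tau$ be its
unit tangent, oriented from $0$ to $\infty$. By \eqref{eq:Aphi} there are
unimodular constants $\lambda_j$ such that the function $u=\lambda_je^{iv}$ on
$O_j$ satisfies
\[
 \lim_{y\downarrow0}u(\varphi(x+iy))=u_0(\varphi(x))\quad\text{for a.e. }x,
 \qquad u_0(z)=\overline{\tau(z)}\,e^{-ic\arg z}.
\]
The boundary function $u_0$ is the same for both sides.

\emph{2. Gluing.}
Let $\alpha$ be a smooth one-form with compact support in $\Hh$. Stokes'
theorem on $\{\Ima\zeta>y\}$ gives
\[
 \int_{O_j}d(u\alpha)=\lim_{y\downarrow0}\int_{\R+iy}\varphi^*(u\alpha)
 =\pm\int_\eta u_0\,\alpha .
\]
The limit is justified by $|u|=1$ and the $L^1$ convergence of $\varphi'$.
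The signs for $j=1,2$ are opposite, so $\int_{\Hh\setminus\eta}d(u\alpha)=0$.
This says that the pointwise gradient $iu\nabla v\in L^2$ is the weak gradient
of $u$ on $\Hh$. Thus $u\in H^1_{\mathrm{loc}}(\Hh)$.

The square-integrable form $-i\bar u\,du$ equals $dv$ off $\eta$. Mollifying
$u$ shows that its distributional exterior derivative is the integrable form
$-i\,d\bar u\wedge du$. The latter vanishes off $\eta$, hence almost
everywhere. Since $\Hh$ is simply connected, $-i\bar u\,du=d\tilde v$ for a
real $\tilde v\in H^1_{\mathrm{loc}}(\Hh)$. On $O_j$ we have $\tilde v=v+c_j$
for a constant $c_j$.

\emph{3. The constants.}
For almost every $\varrho>0$, the function $\tilde v$ is absolutely continuous
on the semicircle $C_\varrho=\Hh\cap\{|z|=\varrho\}$, with end values $c_1$
and $c_2$. Therefore
\[
 |c_2-c_1|^2\le\sup_{C_\varrho}|\tilde v-c_1|^2
 \le\pi\varrho\int_{C_\varrho}|\nabla v|^2\,|dz| .
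\]
The right side is integrable against $d\varrho/\varrho$ on $(0,\infty)$. This
forces $c_1=c_2$, so $v=\tilde v-c_1\in H^1_{\mathrm{loc}}(\Hh)$. It also
gives $\int_\Hh v^2/|z|^2\le\pi^2\int_\Hh|\nabla v|^2$.
\end{proof}

\begin{proposition}[The driving noise as an inner product]\label{prop:pairing}
If $J(\eta)<\infty$, then $X_t=\langle A',Y_t\rangle$ for $0<t<T_\eta$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:glue} and conformal invariance, $v\circ f_t$ has finite
Dirichlet energy in $\Hh$. Its trace on $\R$ is thus locally integrable, and
it vanishes outside $[V_t^-,V_t^+]$. We prove that
\begin{equation}\label{eq:both}
 \pi\langle A',Y_t\rangle=\int_\R v\circ f_t\dd x=\pi X_t .
\end{equation}

\emph{1. Integration by parts.}
Fix $\xi\in C_c^\infty(\C)$ equal to one near zero, and let
$\psi(z)=\xi(z/N)v(z)$. Integration along vertical lines gives
$\int_\Hh\partial_y\psi=0$. By conformal invariance it also gives, for large
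$N$,
\[
 \int_\Hh\nabla\psi\cdot\nabla\Ima g_t=\int_\Hh\partial_y(\psi\circ f_t)
 =-\int_\R v\circ f_t\dd x .
\]
Hence $\int_\Hh\nabla\psi\cdot\nabla\Ima(z-g_t)=\int_\R v\circ f_t\dd x$.
Since $v/|z|\in L^2$, we have $\nabla\psi\to\nabla v$ in $L^2$ as
$N\to\infty$. By Lemma~\ref{lem:area}, $1-g_t'\in L^2$, so the left side tends
to $\Rea\int_\Hh A'\,\overline{(1-g_t')}=\pi\langle A',Y_t\rangle$.

\emph{2. Comparison with $H_t$.}
Let $F=H_t\circ f_t$, which is holomorphic on $\Hh$. The map $m=h_2\circ f_t$
takes the Jordan domain $g_t(O_2)$ onto $\Hh$. It extends by reflection across
the boundary interval $(U_t,\infty)$, where $m'>0$ and $m(V_t^+)=0$. On
$g_t(O_2)$, up to an additive constant,
\[
 F-A\circ f_t=\log\frac{\zeta-U_t}{m'(\zeta)}
   +\frac{\rho_1}2\log(\zeta-V_t^-)
   +\frac{\rho_2}2\log\frac{\zeta-V_t^+}{m(\zeta)} .
\]
The three functions inside the logarithms are analytic and positive on all of
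$(U_t,\infty)$, including at $V_t^+$. So $F-A\circ f_t$ extends analytically
across this interval, with constant imaginary part on it. The constant is zero,
because $H_t$ and $A$ are real at large real points. The same argument applies
to $(-\infty,U_t)$. Consequently $F$ is in $H^1$ up to the boundary near every
real point other than $U_t$, and $\Ima F$ has the same trace there as
$v\circ f_t$.

\emph{3. A contour integral.}
By the previous step, Cauchy's theorem applies to $F$ on the half-annulus
$\Hh\cap\{\varepsilon<|\zeta-U_t|<N\}$. By \eqref{eq:Hinfty}, the integral over
the outer arc tends to $-i\pi X_t$ as $N\to\infty$. For the inner arc, the
Koebe and Schwarz--Pick inequalities bound $|f_t''/f_t'|$ and $|f_t'/f_t|$ by
$C/\Ima\zeta$. Then \eqref{eq:H} gives $|F'|\le C/\Ima\zeta$, so
$|F|\le C(1+|\log\Ima\zeta|)$ near $U_t$. The integral over the inner arc is
therefore $O(\varepsilon\log(1/\varepsilon))$. Taking imaginary parts and
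letting $\varepsilon\downarrow0$, $N\to\infty$ proves the second equality in
\eqref{eq:both}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Suppose $J(\eta)<\infty$. By Lemma~\ref{lem:glue} the isometry $\mathcal C$ is
defined, and Proposition~\ref{prop:pairing} gives
\[
 X_t=\langle A',\mathcal C\mathbf1_{[0,t]}\rangle
 =\int_0^t(\mathcal C^*A')(u)\dd u,\qquad
 \mathcal C^*A'\in L^2(0,T_\eta).
\]
Hence $\En(\eta)<\infty$. So if either energy is finite then $\En(\eta)$ is
finite, and the two are equal by Proposition~\ref{prop:EtoJ}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AP} O.~Abuzaid and E.~Peltola,
\emph{Large deviations of $\mathrm{SLE}_{0+}$ variants in the capacity
parameterization}, arXiv preprint.

\bibitem{BBM} J.~Bourgain, H.~Brezis and P.~Mironescu,
\emph{Lifting in Sobolev spaces}, J. Anal. Math. \textbf{80} (2000).

\bibitem{Carbou} G.~Carbou,
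\emph{Applications harmoniques \`a valeurs dans un cercle},
C. R. Acad. Sci. Paris S\'er. I \textbf{314} (1992).

\bibitem{CHW} M.~Chen, C.~Huang and H.~Wu,
\emph{Multi-time Loewner energy: rate function for large deviation},
arXiv:2602.20642.

\bibitem{DZ} A.~Dembo and O.~Zeitouni,
\emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{FT} Y.~Fan and Z.~Tu,
\emph{Quantum wedges and large deviations for SLE with two force points},
arXiv preprint, October 2026.

\bibitem{FS} P.~K.~Friz and A.~Shekhar,
\emph{On the existence of SLE trace: finite energy drivers and non-constant
$\kappa$}, Probab. Theory Related Fields \textbf{169} (2017).

\bibitem{Guskov} V.~Guskov,
\emph{A large deviation principle for the Schramm--Loewner evolution in the
uniform topology}, Ann. Fenn. Math. \textbf{48} (2023).

\bibitem{HN} H.~Hedenmalm and P.~J.~Nieminen,
\emph{The Gaussian free field and Hadamard's variational formula},
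Probab. Theory Related Fields \textbf{159} (2014).

\bibitem{IK} K.~Izyurov and K.~Kyt\"ol\"a,
\emph{Hadamard's formula and couplings of SLEs with free field},
Probab. Theory Related Fields \textbf{155} (2013).

\bibitem{Krusell} E.~Krusell,
\emph{The $\rho$-Loewner energy: large deviations, minimizers, and alternative
descriptions}, arXiv:2410.08969.

\bibitem{Lawler} G.~F.~Lawler,
\emph{Conformally Invariant Processes in the Plane}, Amer. Math. Soc., 2005.

\bibitem{Lind} J.~R.~Lind,
\emph{A sharp condition for the Loewner equation to generate slits},
Ann. Acad. Sci. Fenn. Math. \textbf{30} (2005), 143--158.

\bibitem{MR} D.~E.~Marshall and S.~Rohde,
\emph{The Loewner differential equation and slit mappings},
J. Amer. Math. Soc. \textbf{18} (2005), 763--778.

\bibitem{IG1} J.~Miller and S.~Sheffield,
\emph{Imaginary geometry I: interacting SLEs},
Probab. Theory Related Fields \textbf{164} (2016).

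\bibitem{PW} E.~Peltola and Y.~Wang,
\emph{Large deviations of multichordal $\mathrm{SLE}_{0+}$, real rational
functions, and zeta-regularized determinants of Laplacians},
J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem{Pom} Ch.~Pommerenke,
\emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{Schramm} O.~Schramm,
\emph{Scaling limits of loop-erased random walks and uniform spanning trees},
Israel J. Math. \textbf{118} (2000).

\bibitem{SS} O.~Schramm and S.~Sheffield,
\emph{Contour lines of the two-dimensional discrete Gaussian free field},
Acta Math. \textbf{202} (2009).

\bibitem{VW} F.~Viklund and Y.~Wang,
\emph{Interplay between Loewner and Dirichlet energies via conformal welding
and flow-lines}, Geom. Funct. Anal. \textbf{30} (2020).

\bibitem{VW2} F.~Viklund and Y.~Wang,
\emph{The Loewner--Kufarev energy and foliations by Weil--Petersson
quasicircles}, Proc. Lond. Math. Soc. \textbf{128} (2024).

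\bibitem{WangLDP} Y.~Wang,
\emph{The energy of a deterministic Loewner chain: reversibility and
interpretation via $\mathrm{SLE}_{0+}$}, J. Eur. Math. Soc. \textbf{21} (2019).

\bibitem{Wang} Y.~Wang,
\emph{Equivalent descriptions of the Loewner energy},
Invent. Math. \textbf{218} (2019).
\end{thebibliography}

\end{document}
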